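\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[On Admissible Spaces of Motions]{On Admissible Spaces of
Infinitesimal Motions: a Short Proof of Cruickshank's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of Cruickshank's structure theorem for the spaces
    of infinitesimal motions that obstruct Henneberg 2-extensions in three
    dimensions. The proof needs a weaker hypothesis than the original and
    determines these spaces exactly. As an application we recover his special
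    cases of a conjecture of Graver, Tay and Whiteley.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let \( X \) be a set of five vertices of a graph \( G \), and let \( e \) and
\( f \) be distinct edges with their ends in \( X \). The corresponding
{\em Henneberg 2-extension} \( G' \) is obtained from \( G-\{e,f\} \) by
joining a new vertex to every vertex of \( X \). An inductive description of
the generically rigid graphs in 3-space calls for an understanding of when this
operation preserves rigidity. Call a pair of vertices an {\em implied edge} of
a graph if every flex of a generic framework of that graph in \( \R^3 \)
preserves their distance to first order. The expected answer, due to Graver,
Tay and Whiteley, is the following (see \cite{GSS} and \cite{C}).

\begin{conj}
    \label{conj:GTW}
    If \( G \) is generically 3-isostatic and the implied edges of
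    \( G-\{e,f\} \) within \( X \) contain no \( K_4 \), then \( G' \) is
    generically 3-rigid.
\end{conj}

Graver settled the case in which \( G-\{e,f\} \) has a 5-cycle on \( X \)
(\cite{GSS}, Section 5.5), and Cruickshank \cite{C} extended this to the case
in which \( X \) spans at least seven edges of \( G \). Cruickshank observed
that a non-rigid extension gives rise to a two dimensional space of motions of
five points, which he called \( p \)-admissible. His main theorem
(\cite{C}, Theorem 14) states that such a space either consists of affine
motions or, up to trivial motions, has the form \( Ez^T \) with
\( E\leq\R^3 \) two dimensional and \( z\in\R^5 \).

The proof in \cite{C}, which is the only one that we know of, computes the
velocity of the new vertex in two ways by the Sherman--Morrison formula and
sends that vertex to infinity using a compactness argument. The resulting
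rational functions are then projected and normalised until a divisibility lemma
applies, and its three cases are analysed in turn.

In this note we eliminate the velocity of the new vertex without computing it.
What remains is one linear and one quadratic equation in the barycentric
coordinates of that vertex, and the coefficients of the quadratic are precisely
the strains of the motion. Divisibility applies at once, and the theorem
follows by comparing coefficients. No limit, matrix inverse or normalisation is
needed. The same comparison shows which pairs \( E,z \) occur, so we obtain a
necessary and sufficient condition. This also shortens the proof of the seven
edge case. Conjecture~\ref{conj:GTW} itself is not settled here.

Several ingredients come from earlier work. The use of unique factorisation is
Cruickshank's (\cite{C}, Lemma 16). The study of complete bipartite frameworks
through affine dependences and quadrics goes back to Bolker and Roth \cite{BR}
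and Whiteley \cite{W}. Heaton and Winter \cite{HW} have recently treated
1-extensions, by way of self-stresses, by extracting a coefficient from a
quadratic form in the barycentric coordinates of the new vertex.

\subsection{Structure of the paper}
Sections \ref{sec:Motions} and \ref{sec:Admissible} contain standard background
and the definitions from \cite{C}. The proof of the structure theorem consists
of Lemma \ref{lem:Extension} in Section \ref{sec:Star} and Theorem
\ref{thm:Main} in Section \ref{sec:FivePoints}. Section \ref{sec:Applications}
gives the application to Conjecture \ref{conj:GTW}. No result of \cite{C} is
assumed.

\subsection{Notation}
Vectors are columns, \( m_i \) is the \( i \)th column of a matrix \( m \), and
\( \one \) is the all ones vector. For \( E\leq\R^3 \) and \( z\in\R^5 \) we
put \( Ez^T=\{cz^T:c\in E\} \). If \( \Lambda \) is an affine line in
\( \R^3 \), then \( \Lambda^\perp \) is the two dimensional space of vectors
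perpendicular to it. Graphs are finite and simple, and \( E(X) \) is the set of
edges spanned by \( X \). ``Almost all'' means ``all in some open dense set''.
Results of \cite{C} are numbered as in the arXiv version.

\section{Point Configurations and Motions}
\label{sec:Motions}

\subsection{Point Configurations}
A {\em configuration} is a matrix \( p\in\R^{3\times k} \), whose columns are
regarded as points. All our configurations affinely span \( \R^3 \). A
{\em motion} of \( p \) is any \( u\in\R^{3\times k} \), and its {\em strain}
on the pair \( ij \) is
\[ \eps_{ij}(u)=(u_i-u_j)^T(p_i-p_j). \]
The motion is {\em affine} if \( u=ap+t\one^T \) for some
\( a\in\R^{3\times3} \) and \( t\in\R^3 \), and {\em trivial} if moreover
\( a \) is skew symmetric. The trivial motions form a six dimensional space
\( \mathcal I_p \). Two spaces of motions are {\em \( p \)-equivalent} if their
dimensions are equal and their images modulo \( \mathcal I_p \) coincide.

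\begin{lem}
    \label{lem:Trivial}
    A motion is trivial if and only if all its strains vanish.
\end{lem}

\begin{proof}
    This is standard, and the ``only if'' part is immediate. Suppose that the
    strains of \( u \) vanish and that \( p_1,\dots,p_4 \), say, are affinely
    independent. Choose \( a \) and \( t \) with \( u_i=ap_i+t \) for
    \( i\leq4 \). The form \( x^Tax \) vanishes on the basis vectors
    \( p_i-p_4 \), \( i\leq 3 \), and on their differences, so \( a \) is skew
    symmetric. For any \( j \), the vector \( u_j-ap_j-t \) is then orthogonal
    to the spanning set \( p_j-p_i \), \( i\leq4 \), so it is zero.
\end{proof}

\subsection{Frameworks}
A {\em framework} \( (G,\rho) \) is a graph together with a configuration
indexed by its vertices. A {\em flex} is a motion of \( \rho \) with zero
strain on every edge. The framework is {\em infinitesimally rigid} if all its
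flexes are trivial, and {\em isostatic} if in addition the edge equations are
linearly independent. We call \( G \) {\em generically 3-rigid} or
{\em generically 3-isostatic} if \( (G,\rho) \) has the corresponding property
when \( \rho \) is {\em generic}, that is, when its entries are algebraically
independent over \( \mathbb Q \).

Any set of edge equations attains its greatest rank at every generic
\( \rho \), since its minors are polynomials in \( \rho \) over
\( \mathbb Q \). So these notions, and that of an implied edge, do not depend
on the choice of generic \( \rho \). For the same reason, a graph with an
infinitesimally rigid framework is generically 3-rigid.

\section{\texorpdfstring{\( p \)}{p}-admissible subspaces}
\label{sec:Admissible}

From now on \( p\in\R^{3\times5} \). We say that a motion \( u \) of \( p \)
{\em extends to} \( x\in\R^3 \) if there is some \( y\in\R^3 \) such that
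\begin{equation}
    \label{eq:Bars}
    y^T(p_i-x)=u_i^T(p_i-x),\qquad i=1,\dots,5.
\end{equation}
This says that \( u \), together with the velocity \( y \) at \( x \), is a
flex of the \( K_{5,1} \)-framework that joins \( x \) to the points of
\( p \).

\begin{defn}[\cite{C}, Definition 5]
    A subspace \( S\leq\R^{3\times5} \) is {\em \( p \)-admissible} if
    \( S\cap\mathcal I_p=0 \) and, for almost all \( x\in\R^3 \), some non-zero
    element of \( S \) extends to \( x \).
\end{defn}

Trivial motions extend to every point, so adding one to \( u \) does not affect
whether \( u \) extends to \( x \). The following construction combines
Examples 6 and 7 of \cite{C}.

\begin{exa}
    \label{exa:Line}
    Let \( \Lambda \) be a line and let \( z\in\R^5 \) be non-zero, with
    \( z_i=0 \) whenever \( p_i\notin\Lambda \). Given \( x \), let
    \( c\neq0 \) be normal to a plane containing \( \Lambda \) and \( x \).
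    Then \( c\in\Lambda^\perp \), and \( cz^T \) extends to \( x \) with
    \( y=0 \). Hence any \( S \) that is \( p \)-equivalent to
    \( \Lambda^\perp z^T \) and satisfies \( S\cap\mathcal I_p=0 \) is
    \( p \)-admissible.
\end{exa}

\section{\texorpdfstring{\( K_{5,1} \)}{K(5,1)}-frameworks}
\label{sec:Star}

Five points that affinely span \( \R^3 \) have exactly one affine dependence,
up to scale. Thus we may fix a vector \( \lambda\neq0 \) that spans the
solutions of
\[ p\lambda=0,\qquad \one^T\lambda=0. \]
A motion \( u \) is affine when its rows are combinations of \( \one^T \) and
the rows of \( p \). So \( u \) is affine if and only if \( u\lambda=0 \).

To a motion \( u \) we attach the affine function
\[ \ell_u(x)=\sum_i\lambda_iu_i^T(p_i-x), \]
whose gradient is \( -u\lambda \), and two forms in the variables
\( \omega_1,\dots,\omega_5 \):
\[
    L_u(\omega)=\sum_j\ell_u(p_j)\,\omega_j,\qquad
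    Q_u(\omega)=\sum_{i<j}\eps_{ij}(u)\,\omega_i\omega_j.
\]
All three depend linearly on \( u \). We call \( \omega\in\R^5 \) a
{\em barycentric vector} of \( x \) if \( p\omega=x \) and
\( \one^T\omega=1 \). Every point has one.

\begin{lem}
    \label{lem:Extension}
    Let \( \omega \) be a barycentric vector of \( x \). Then \( u \) extends
    to \( x \) if and only if \( L_u(\omega)=Q_u(\omega)=0 \).
\end{lem}

\begin{proof}
    The five vectors \( p_i-x \) span \( \R^3 \), so their linear dependences
    form a two dimensional space. It contains \( \lambda \) and \( \omega \),
    which are independent because \( \one^T\lambda=0\neq\one^T\omega \).
    Therefore (\ref{eq:Bars}) is solvable if and only if
    \[
        \sum_i\lambda_iu_i^T(p_i-x)=0\quad\text{and}\quad
        \sum_i\omega_iu_i^T(p_i-x)=0.
    \]
    Substitute \( p_i-x=\sum_j\omega_j(p_i-p_j) \). The first sum becomes
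    \( L_u(\omega) \). The second becomes
    \( \sum_{i,j}\omega_i\omega_ju_i^T(p_i-p_j) \), and pairing the terms
    \( (i,j) \) and \( (j,i) \) shows that this is \( Q_u(\omega) \).
\end{proof}

\section{\texorpdfstring{\( p \)-admissibility for 5 points in \( \R^3 \)}
{p-admissibility for 5 points in 3-space}}
\label{sec:FivePoints}

\begin{thm}
    \label{thm:Main}
    Suppose that \( p\in\R^{3\times5} \) affinely spans \( \R^3 \), and let
    \( S \) be a two dimensional space of motions with
    \( S\cap\mathcal I_p=0 \). Then \( S \) is \( p \)-admissible if and only
    if at least one of the following holds.
    \begin{enumerate}
        \item \( \ell_u\equiv0 \) for all \( u\in S \). Equivalently, every
            \( u\in S \) is an affine motion and satisfies
            \( \sum_i\lambda_iu_i^Tp_i=0 \).
        \item \( S \) is \( p \)-equivalent to \( Ez^T \), where
            \( E=\Lambda^\perp \) for some line \( \Lambda \), and
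            \( z\in\R^5 \) has \( z_i=0 \) whenever \( p_i\notin\Lambda \).
    \end{enumerate}
\end{thm}

This contains Theorem 14 of \cite{C}. The hypothesis there is that
\( q=(p_1\ p_4\ p_5) \) and \( r=(p_1\ p_2\ p_3) \) are invertible and that
\( (r^{-1}q)^T\one\neq\one \). It implies that the columns of \( r \) affinely
span a plane and that some column of \( q \) lies outside this plane, so
\( p \) affinely spans \( \R^3 \).

\begin{proof}
    Suppose that \( S \) is \( p \)-admissible. By Lemma \ref{lem:Extension},
    the linear map \( S\to\R^2 \), \( u\mapsto(L_u(\omega),Q_u(\omega)) \), is
    singular for all \( \omega \) in a non-empty open subset of the hyperplane
    \( \one^T\omega=1 \). A homogeneous polynomial that vanishes on such a set
    is zero, so
    \begin{equation}
        \label{eq:Identity}
        Q_uL_v=Q_vL_u\qquad\text{for all } u,v\in S.
    \end{equation}

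    Assume that statement (1) fails. Since \( p \) affinely spans \( \R^3 \),
    there is a basis \( v,w \) of \( S \) with \( L_v\neq0 \). If
    \( L_w=\alpha L_v \) for a scalar \( \alpha \), then (\ref{eq:Identity})
    gives \( Q_{w-\alpha v}=0 \), so \( w-\alpha v \) is trivial by Lemma
    \ref{lem:Trivial}, a contradiction. Thus the linear form \( L_v \) divides
    \( Q_vL_w \) but not \( L_w \), and so \( Q_v=(z^T\omega)L_v \) for some
    \( z\in\R^5 \). Cancelling \( L_v \) in (\ref{eq:Identity}), we obtain
    \[ Q_u=(z^T\omega)L_u\qquad\text{for all } u\in S. \]

    Now compare coefficients. Those of \( \omega_i^2 \) give
    \begin{equation}
        \label{eq:Diagonal}
        z_i\ell_u(p_i)=0.
    \end{equation}
    Those of \( \omega_i\omega_j \), together with (\ref{eq:Diagonal}), give
    \begin{align*}
        \eps_{ij}(u)&=z_i\ell_u(p_j)+z_j\ell_u(p_i)\\
        &=(z_i-z_j)\bigl(\ell_u(p_j)-\ell_u(p_i)\bigr)
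        =(z_i-z_j)(u\lambda)^T(p_i-p_j).
    \end{align*}
    The last expression is the strain of the motion \( (u\lambda)z^T \). Hence
    \( u-(u\lambda)z^T \) is trivial for every \( u\in S \). As
    \( S\cap\mathcal I_p=0 \), the map \( u\mapsto(u\lambda)z^T \) is injective
    on \( S \). So \( E=\{u\lambda:u\in S\} \) is two dimensional and \( S \)
    is \( p \)-equivalent to \( Ez^T \). At this point Cruickshank's theorem is
    proved.

    For the rest of statement (2), the planes \( \ell_v=0 \) and
    \( \ell_w=0 \) have independent normals \( v\lambda \) and \( w\lambda \),
    so they meet in a line \( \Lambda \) with \( \Lambda^\perp=E \). By
    (\ref{eq:Diagonal}), \( p_i\in\Lambda \) whenever \( z_i\neq0 \).

    Conversely, under statement (1), Lemma \ref{lem:Extension} shows that
    extending to a given point imposes at most one linear condition on \( S \),
    so \( S \) is \( p \)-admissible. Under statement (2), Example
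    \ref{exa:Line} applies.
\end{proof}

\section{Applications to Rigidity Theory}
\label{sec:Applications}

Let \( G \) be generically 3-isostatic, and let \( X=\{1,\dots,5\} \), \( e \),
\( f \) and \( G' \) be as in the introduction. Write \( H \) for the graph on
\( X \) formed by the implied edges of \( G-\{e,f\} \).

\begin{thm}
    \label{thm:Implied}
    Suppose that \( G' \) is not generically 3-rigid and that \( H \) has at
    least four edges. Then \( H \) contains \( K_4 \), or is the star
    \( K_{4,1} \), or is the disjoint union \( K_2\sqcup K_3 \).
\end{thm}

\begin{proof}
    Let \( (G,\rho) \) be generic and let \( p \) be the restriction of
    \( \rho \) to \( X \). The flexes of \( (G-\{e,f\},\rho) \) form a space
    \( \mathcal I_\rho\oplus\overline S \) with \( \dim\overline S=2 \). Every
    non-zero element of \( \overline S \) strains \( e \) or \( f \), so
    restriction to \( X \) maps \( \overline S \) isomorphically onto a space
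    \( S \) with \( S\cap\mathcal I_p=0 \). The edges of \( H \) are the pairs
    \( ij \) for which \( \eps_{ij} \) vanishes on \( S \).

    Place the new vertex of \( G' \) at any point \( x \). The resulting
    framework has a nontrivial flex, and after subtracting a trivial motion we
    may assume that its restriction to \( \rho \) lies in \( \overline S \).
    This restriction is non-zero, since otherwise (\ref{eq:Bars}) would force
    \( y=0 \) as well. Thus \( S \) is \( p \)-admissible, and we consider the
    two statements of Theorem \ref{thm:Main}.

    Suppose that (2) holds. No three of the \( p_i \) are collinear, so \( z \)
    has one or two non-zero entries. If it has one, the other four vertices
    span a \( K_4 \) in \( H \). If it has two, say \( z_1 \) and \( z_2 \),
    then \( \Lambda \) passes through \( p_1 \) and \( p_2 \). A pair \( ij \)
    is an edge of \( H \) exactly when \( z_i=z_j \) or \( p_i-p_j \) is
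    parallel to \( \Lambda \). These pairs are \( 12,34,35,45 \), so
    \( H=K_2\sqcup K_3 \).

    Suppose that (1) holds, and let \( N \) be the complement of \( H \), which
    has at most six edges. Since \( \sum_i\lambda_i(p_i-p_j)=0 \), we have
    \[ \sum_i\lambda_i\eps_{ij}(u)=\ell_u(p_j)=0 \]
    for all \( u\in S \) and all \( j \). So the weights
    \( \lambda_i\lambda_j\eps_{ij}(u) \) on the edges of \( N \) sum to zero at
    each vertex. No four of the \( p_i \) are coplanar, so no \( \lambda_i \)
    vanishes, and by Lemma \ref{lem:Trivial} these weights determine
    \( u\in S \). Therefore the unsigned vertex-edge incidence matrix of
    \( N \) has a kernel of dimension at least two.

    A dependence among the rows of this matrix assigns opposite values to the
    two ends of each edge. Hence a component with \( n \) vertices and \( m \)
    edges contributes \( m-n+1 \) to the dimension of the kernel if it is
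    bipartite, and \( m-n \) otherwise. The contribution is zero when
    \( n\leq3 \), so a single component with \( n\geq4 \) contributes at least
    two. As \( m\leq6 \), this component is \( K_{3,2} \) if it is bipartite
    and \( K_4 \) if it is not. Accordingly \( H \) is \( K_2\sqcup K_3 \) or
    \( K_{4,1} \).
\end{proof}

\begin{cor}[\cite{C}, Theorem 22 and Corollary 18]
    Conjecture \ref{conj:GTW} is true if \( |E(X)|\geq7 \). It is also true if
    \( H \) contains a triangle with a pendant edge.
\end{cor}

\begin{proof}
    If \( |E(X)|\geq7 \) then \( H \) has at least five edges. The graphs
    \( K_{4,1} \) and \( K_2\sqcup K_3 \) have only four, and neither contains
    a triangle with a pendant edge. Now apply Theorem \ref{thm:Implied}.
\end{proof}

We remark that the star of Theorem \ref{thm:Implied} also appears in the work
of Clinch, Jackson and Tanigawa \cite{CJT}, where it is the difficult case of
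double V-replacement in the \( C_2^1 \)-cofactor matroid.

\end{document}
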